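\documentclass[12pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\B}{\mathcal{B}}
\def\P{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\GamL}{{\rm \Gamma L}}
\newcommand{\Tr}{{\rm Tr}}

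\begin{document}

\title[Sharp bounds for flag-transitive point-imprimitive designs]{Sharp bounds for flag-transitive point-imprimitive $2$-designs on a prime power number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a flag-transitive, point-imprimitive $2$-$(v,k,\la)$ design, Devillers and Praeger bounded $k$ and $v$ by polynomials in $\la$ of degrees $3$ and $6$. We find the true exponents when $v$ is a prime power: $k<v\leq\la^{1+o(1)}$, the replication number satisfies $r\leq\la^{5/4+o(1)}$, and both exponents are best possible. These bounds follow from a classification. For $v$ a large prime power, if $k\leq v^{1-\ep}$ and $\la$ is polynomially bounded in $v$, then $(v,k)=(q^4,q(q-1)^2/2)$ with $q$ even. We construct a new infinite family of designs with these parameters.
\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\la)$ design} $\D=(\P,\B)$ is a set $\P$ of $v$ \emph{points} together with a set $\B$ of $k$-subsets of $\P$, the \emph{blocks}, such that any two points lie together in exactly $\la$ blocks. We always assume that $2<k<v$, and we write $b$ for the number of blocks and $r$ for the number of blocks on a point. A group $G$ of automorphisms of $\D$ is \emph{flag-transitive} if it is transitive on incident point-block pairs, and \emph{point-imprimitive} if it preserves a nontrivial partition of $\P$.

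Higman and McLaughlin~\cite{HM} proved that these two properties are incompatible when $\la=1$, and Davies~\cite{Dav} showed that for each $\la$ they hold together for only finitely many designs. How large can these designs be? Devillers and Praeger~\cite[Theorem 1]{DP} proved that
\begin{equation}\label{e:DP}
k\leq 2\la^2(\la-1)\quad\mbox{and}\quad v\leq (2\la^2(\la-1)-2)^2,
\end{equation}
and they asked for better bounds in \cite[Question 1]{DP} and again in \cite{DP2}. We determine the correct exponents when $v$ is a prime power.

\begin{theorem}\label{t:bounds}
Let $\ep>0$. With finitely many exceptions, every $2$-$(v,k,\la)$ design with $v$ a prime power which admits a flag-transitive, point-imprimitive group of automorphisms satisfies
\[
k<v\leq \la^{1+\ep}\quad\mbox{and}\quad r\leq\la^{5/4+\ep}.
\]
Infinitely many such designs have $k>2\la$, and infinitely many have $r>2\la^{5/4}$.
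\end{theorem}

The exponent $5/4$ comes from one family of parameters, which is singled out by the following classification.

\begin{theorem}\label{t:class}
Let $\ep>0$. With finitely many exceptions, every $2$-$(v,k,\la)$ design with $v$ a prime power which admits a flag-transitive, point-imprimitive group of automorphisms satisfies one of the following:
\begin{enumerate}[(a)]
\item $k>v^{1-\ep}$;
\item $\la>v^{1/\ep}$;
\item $v=q^4$ and $k=q(q-1)^2/2$, where $q$ is a power of $2$, and $\la>v^{1-\ep}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:family}
For each $q=2^f\geq4$ there is a $2$-$\left(q^4,\ q(q-1)^2/2,\ q^2(q-1)(q-2)/4\right)$ design admitting $q^4{:}(\F_q\times\GL(2,q))$ as a flag-transitive, point-imprimitive group of automorphisms.
\end{theorem}

The proofs of Theorems~\ref{t:bounds} and~\ref{t:class} depend on the classification of finite simple groups. They give no explicit bound on the exceptions, and they use the assumption on $v$ in an essential way. In Subsection~\ref{s:survey} we review earlier work and set up our notation.

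\subsection{Survey and parameters}\label{s:survey}

Most results on flag-transitive, point-imprimitive designs concern small or special values of $\la$, or symmetric designs (those with $b=v$). Devillers and Praeger~\cite{DP,DP2} completed the classification for $\la\leq4$, where there are eleven designs. Montinaro~\cite{M2} treated prime $\la$, leaving one possible family indexed by Fermat primes. For symmetric designs, O'Reilly-Regueiro~\cite{OR} proved that $k\leq\la(\la+1)$. This was refined by Praeger and Zhou~\cite{PZ} and by Mandi\'c and \v{S}uba\v{s}i\'c~\cite{MS}, and Montinaro~\cite{M1} determined the symmetric examples with $k>\la(\la-3)/2$.

Alternatives (a) and (b) of Theorem~\ref{t:class} account for two known constructions. Cameron and Praeger~\cite{CP16} showed that the symplectic designs $S^-(m)$, with parameters
\begin{equation}\label{e:symp}
(v,k,\la)=\left(2^{2m},\ 2^{m-1}(2^m-1),\ 2^{m-1}(2^{m-1}-1)\right),
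\end{equation}
admit flag-transitive, point-imprimitive groups; here $k$ is close to $v/2$. Their wreath product construction~\cite{CP93} gives examples with $v=4^m$ and $k=2^m+2$, for which $\la$ grows faster than any power of $v$. The designs of Theorem~\ref{t:family} appear to be the first flag-transitive, point-imprimitive designs with $\la<v$ and $r/\la$ unbounded. The smallest is a $2$-$(256,18,24)$ design. It has the same $v$ and $k$ as a parameter tuple with $\la=3$ which is ruled out in \cite[Section 3]{DP2}.

We have not been able to treat arbitrary $v$.

\begin{problem}
Decide whether Theorem~\ref{t:bounds} remains true when $v$ is not a prime power.
\end{problem}

Our notation extends that of \cite{DP2}.

\begin{hypothesis}\label{h}
\begin{enumerate}[(a)]
\item $\D=(\P,\B)$ is a $2$-$(v,k,\la)$ design. Put $\rho=r/\la$ and $r^*=r/\gcd(r,\la)$.
\item $G$ is a flag-transitive group of automorphisms of $\D$ preserving a partition $\CC$ of $\P$ into $d\geq2$ classes of size $c\geq2$. Put $D=G^\CC$ and $L=(G_\Delta)^\Delta$, where $\Delta\in\CC$, and let $K$ be the kernel of $G$ on $\CC$.
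\item Each block $B$ meets $e$ classes in $\ell$ points each and misses the other $n=d-e$. We write $\CC(B)$ for the set of classes meeting $B$. For a fixed block $B$, put $S=\CC(B)$ and let $X$ be the stabiliser of $S$ in $D$. Thus $X$ is transitive on $S$ and $|D:X|\leq b$.
\end{enumerate}
\end{hypothesis}

The starting point of the proof is that $S$ contains more than half of the classes and, when $v$ is a power of a prime $p$, its size is congruent to $1$ modulo a power of $p$ exceeding $\rho/2$. In Section~\ref{sec:methods} we develop methods for studying such orbits. In Section~\ref{sec:ruleout} we use them to turn the parameter conditions into a divisibility of polynomials, which has just one solution. That solution is analysed in Section~\ref{sec:last}, where the theorems are proved.

\section{General methods}\label{sec:methods}

We begin with the parameters. The identities in Lemma~\ref{l:par} are standard; compare \cite{CZ} and \cite[Lemma 5]{DP}.

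\begin{lemma}\label{l:par}
Assume that Hypothesis~\ref{h} holds, and let $\alpha\in\Delta\in\CC$.
\begin{enumerate}[(i)]
\item $r^*$ divides the length of each $G_\alpha$-orbit in $\P\setminus\{\alpha\}$ and in $\CC\setminus\{\Delta\}$. In particular $r^*$ divides $c-1$ and $d-1$.
\item $\rho=(v-1)/(k-1)=(c-1)/(\ell-1)$. Both $v/k$ and $c/\ell$ lie strictly between $\rho/2$ and $\rho$, and $v<\la\rho^2$.
\item $(c-\ell)(d-1)=n\ell(c-1)$, and $0<n<d/2<e$.
\item If $v$ is a power of a prime $p$, then $c_0:=c/\gcd(c,\ell)$ is a power of $p$ with $c_0>\rho/2$ and $p\leq c_0<d$. Moreover $c_0$ divides $d$, $e-1$ and $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a block containing $\alpha$. If $\Gamma\subseteq\P\setminus\{\alpha\}$ is $G_\alpha$-invariant, then counting the incidences between $\Gamma$ and the blocks on $\alpha$ gives $|\Gamma|=\rho|B\cap\Gamma|$. So $r^*$ divides $|\Gamma|$. Taking $\Gamma=\Delta\setminus\{\alpha\}$ shows that $r^*$ is coprime to $c$, and part (i) follows. We also obtain the two formulae for $\rho$, whence $2\leq \ell<c$. Now $v/k=\rho-(\rho-1)/k$ and $c/\ell=\rho-(\rho-1)/\ell$, and $k\leq r$ by Fisher's inequality. This gives (ii).

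Taking $\Gamma=\P\setminus\Delta$ we get $\ell(e-1)=cx$, where $x=(d-1)/\rho$ is a positive integer by (i). Hence $n/(d-1)=1-c/(\rho\ell)=(c-\ell)/(\ell(c-1))$, which lies strictly between $0$ and $1/2$. This proves (iii). The same equation shows that $c_0$ divides $e-1$, so $c_0<d$. As $c_0\geq c/\ell>1$, part (iv) follows.
\end{proof}

Any two classes are met by exactly $c^2\la/\ell^2$ blocks. So, for $Z\subseteq\CC$ and a uniformly random block $B$, the usual second moment calculation shows that $|Z\cap\CC(B)|$ has mean $|Z|e/d$ and variance
\begin{equation}\label{e:var}
\frac{|Z|(d-|Z|)\,en}{d^2(d-1)}.
\end{equation}
Since $e>d/2$, this formula restricts $D$ in two ways.

\begin{proposition}\label{p:product}
Assume that Hypothesis~\ref{h} holds. Then there is no identification $\CC=Y^t$, with $t\geq2$, for which $D\leq {\rm Sym}(Y)\wr S_t$ in product action.
\end{proposition}

\begin{proof}
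Suppose that there is, and put $y=|Y|$. Call the $ty$ subsets obtained by fixing one coordinate \emph{hyperplanes}. They are permuted by $D$, and $D$ is transitive on the sets $\CC(B)$. So by \eqref{e:var}, the average of $(y|S\cap Z|/e-1)^2$ over all hyperplanes $Z$ is $(y-1)n/(e(d-1))$.

Let $\Omega$ be an $X$-orbit of hyperplanes, lying over an $X$-orbit $I$ of coordinates. Every element of $S$ lies in the same number $j$ of members of $\Omega$. For a random element of $Y^t$ this number has a binomial distribution with $|I|$ trials, so it takes any given value other than $0$ and $|I|$ with probability at most $1/2$. Hence $j\in\{0,|I|\}$, and for each $I$ exactly one $\Omega$ has $j\neq0$. Thus, if $z_i$ of the hyperplanes for coordinate $i$ miss $S$, then each of the others meets $S$ in $e/(y-z_i)$ elements. Computing the average again, we obtain
\[
\frac1t\sum_{i=1}^t\frac{z_i}{y-z_i}=\frac{(y-1)n}{e(d-1)}.
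\]
Since $0<n<e$, it follows that $0<(y^t-1)\sum z_i<t(y-1)^2$. This forces $t=2$ and $\sum z_i=1$, and the displayed equation becomes $e(3y-1)=2y^2(y-1)$. This is impossible, since $3y-1$ is coprime to $y$ and exceeds $2(y-1)$.
\end{proof}

\begin{proposition}\label{p:subspace}
Assume that Hypothesis~\ref{h} holds, that $\CC$ is a vector space $V$ and $D=V{:}H$ with $H\leq\GL(V)$, and that $X\leq H$. If $Z$ is a subspace disjoint from the $H$-orbit containing $S$, then $|Z|^2<d$.
\end{proposition}

\begin{proof}
The set $\CC(B)$, for a random block $B$, has the same distribution as $S^h+y$ for random $h\in H$ and $y\in V$. It misses $Z$ whenever $y\in Z$. So \eqref{e:var} is at least $(|Z|/d)(|Z|e/d)^2$, and this gives $|Z|^2\leq dn/e<d$.
\end{proof}

\medskip
We now turn to orbits of linear groups. From here on we work with infinite sequences of examples, and we pass to subsequences without comment. The prime $p$ may vary along a sequence. Relative to a quantity $N\to\infty$, we call a positive quantity \emph{small} if it is at most $N^{o(1)}$, and \emph{large} if it is at least $N^\eta$ for some fixed $\eta>0$. We write $x\gtrsim y$ if $y/x$ is small. In this section $N=|V|$, and afterwards $N=v$.

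Note that if $Y_0$ is subnormal in $Y$, then each $Y_0$-orbit in a $Y$-orbit $\Omega$ has length $|\Omega|/i$ for some integer $i\leq|Y:Y_0|$. Note also that an affine group in characteristic $p$ with an orbit of length coprime to $p$ fixes the centroid of that orbit.

\begin{proposition}\label{p:shape}
Let $V=\F_q^a$, where $a$ is fixed and $q=p^f\to\infty$. Suppose that $Y\leq\AGL(a,q)$ has an orbit $\Omega$ of length coprime to $p$ with $|\Omega|\gtrsim q^a$. Then
\[
|\Omega|=\kappa\prod_{i=1}^t(q^{a_i}-1),
\]
where the $a_i$ are positive integers with sum $a$, and $\kappa$ is a quotient of two small positive integers. Moreover, if $Y$ is linear and $t\geq2$, then a subnormal subgroup of bounded index in $Y$ fixes a subspace whose dimension is the sum of some, but not all, of the $a_i$.
\end{proposition}

\begin{proof}
We use induction on $a$, and may assume that $Y$ is linear. The group $O_p(Y)$ fixes $\Omega$ pointwise and $\Omega$ spans $V$, so $O_p(Y)=1$. By the theorem of Larsen and Pink~\cite[Theorem 0.2]{LP}, $Y$ therefore has normal subgroups $Y_2\leq Y_1$ such that $|Y:Y_1|$ is bounded, $Y_2$ is an abelian $p'$-group, and $Y_1/Y_2$ is a direct product of simple groups of Lie type in characteristic $p$. The centraliser of $Y_2$ in $Y_1$ is the kernel of the action on the weight spaces of $Y_2$, so has index at most $a!$. Passing to a subnormal subgroup of bounded index, we may thus assume that $Y=Y_2E$, where $Y_2$ is central and $E$ is a (possibly trivial) central product of quasisimple groups of Lie type in characteristic $p$, of bounded rank and unbounded order.

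Suppose that $Y$ fixes a proper nonzero subspace $W$, and let $y\in\Omega$. Then $|\Omega|$ is the product of the length of the orbit of $y+W$ in $V/W$ and the length of the orbit of $y$ under the stabiliser of the affine space $y+W$. Both orbits satisfy the hypotheses, and we are done by induction.

So let $Y$ be irreducible, let $F$ be the field ${\rm End}_Y(V)$, and write $V=F^m$. If $m=1$, then $|\Omega|=|Y|$ is a divisor of $q^a-1$ with small quotient, as required. Suppose that $m\geq2$. Then $E$ is absolutely irreducible on $F^m$, and each vector of $\Omega$ is fixed by a Sylow $p$-subgroup of $E$. By Steinberg's theorems (see \cite[Section 5.4]{KL}), over the algebraic closure $F^m$ becomes a tensor product of Galois twists of restricted irreducible modules for simple algebraic groups. Let $\overline E\geq E$ be the product of the images of these groups, one for each tensor factor. The fixed space of a Sylow $p$-subgroup of $E$ is a highest weight line for $\overline E$. So $\Omega$ lies in the cone of highest weight vectors for $\overline E$.

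Let $\delta$ be the dimension of the corresponding projective variety. There are boundedly many possibilities for the root system and the restricted weights. So, by Weyl's dimension formula, the forms of degree $j$ restrict on this variety to a space of dimension $O(j^\delta)$. If $\delta<m-1$, then some nonzero form of bounded degree vanishes on $\Omega$, and $|\Omega|=O(|F|^{m-1})$, a contradiction. Hence $\overline E$ is transitive on the projective space. Thus there is just one tensor factor, and $\overline E$ is $\SL_m$, $\Sp_m$, or $G_2$ with $(m,p)=(6,2)$.

Therefore, for some subfield $\F_{q_1}$ of $F$, the group $E$ is $\SL(m,q_1)$, $\Sp(m,q_1)$, $G_2(q_1)$, $\SU(m,\sqrt{q_1})$ with $m\geq3$, or ${\rm Sz}(q_1)$. The number of lines fixed by Sylow $p$-subgroups is $O(q_1^{m-1})$ in the first three cases and $O(q_1^{m-3/2})$ in the last two. Since $|\Omega|\gtrsim|F|^m$, one of the first three cases holds with $q_1=|F|$. Then $|\Omega|=q^a-1$.
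\end{proof}

In unbounded dimension we use the following standard consequence of the subgroup structure of the classical groups.

\begin{proposition}\label{p:index}
Let $\Lambda$ be a classical group $\SL$, $\Sp$, $\SU$ or $\Omega$, with natural module $V=\F_q^a$, where $a\to\infty$. Let $Y\leq\Lambda$ have index $|V|^{O(1)}$. Then each $Y$-orbit in $V$ has length $A\omega$, where $A$ is a small positive integer, and $\omega$ is an orbit length of a group of affine transformations of $\F_q^{a'}$ whose linear part is a classical group $\Lambda'$ in its natural action. Here $a-a'$ is bounded, and $\Lambda'=\SL(a',q)$ if $\Lambda=\SL(a,q)$.
\end{proposition}

\begin{proof}
By Aschbacher's theorem~\cite{Asch} and Liebeck's bounds~\cite{L85} (see \cite[Section 5.2]{KL}), a maximal subgroup $M$ of index $|V|^{O(1)}$ in $\Lambda$ either fixes a subspace of bounded dimension or codimension, or is ${\rm O}^\pm(a,q)<\Sp(a,q)$ with $q$ even. Also $|\Lambda:M|\geq|V|^{1/3}$. In either case $M$ induces, on a section of $V$ of bounded codimension, a group with a normal classical subgroup $\Lambda_1$ of index $q^{O(1)}$, which is small. If $Y\leq M$, then a normal subgroup of small index in $Y$ induces a subgroup of $\Lambda_1$ of index at most $|\Lambda:Y|/|V|^{1/3}$.

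We repeat this a bounded number of times. The result is a subnormal subgroup $Y_0$ of small index in $Y$ which fixes subspaces $U<W$, with $a-\dim W/U$ bounded, and induces a classical group $\Lambda'$ on $W/U$. The stabiliser $Y_1$ of a coset $y+W$ has small index in $Y_0$, so it still induces $\Lambda'$. Let $\omega$ be the length of the $Y_1$-orbit of $y+U$. As $|U|$ and $|V/W|$ are small, the $Y$-orbit of $y$ has length a small multiple of $\omega$.
\end{proof}

\section{Ruling out sparse designs with $\la$ small}\label{sec:ruleout}

Throughout this section we make the following assumption.

\begin{hypothesis}\label{h2}
We have a sequence of pairs $(\D,G)$ satisfying Hypothesis~\ref{h}, with $v\to\infty$, such that $v$ is a power of a prime $p$, the partition $\CC$ is chosen so that $D$ is primitive, and $k\leq v^{1-\ep}$ and $\la\leq v^{1/\ep}$ for a fixed $\ep>0$.
\end{hypothesis}

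By Lemma~\ref{l:par}, each of $\rho$, $r^*$, $c$, $d$, $c_0$ and $n$ is large, and $d$ is a proper power of $p$. Also $|D:X|\leq b<\la v^2\leq d^{O(1)}$, and
\begin{equation}\label{e:cong}
e\equiv1\pmod{c_0}.
\end{equation}

By the O'Nan--Scott theorem, a primitive group of prime power degree $d$ is affine or almost simple, or preserves a product structure. By Guralnick's theorem~\cite{Gur}, if it is almost simple and $d>27$, then its socle is $A_d$, or is $\PSL(m,q)$ with $m$ prime acting on the points or hyperplanes of the projective space.

\begin{lemma}\label{l:affine}
We may identify $\CC$ with a vector space $V$ over $\F_p$ so that $D=V{:}H$ and $X\leq H$, where $H$ is a primitive linear group.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:product}, $D$ is almost simple, or is affine with primitive linear part. In the affine case $X$ fixes a vector by \eqref{e:cong}, and we take it as the origin. If $D\geq A_d$ then $|D:X|=\binom dn$ is not polynomially bounded, as $n\to\infty$ and $n<d/2$. So it remains to exclude the socle $\PSL(m,q)$, where $d=(q^m-1)/(q-1)$ is a proper power of $p$.

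For fixed $m\geq3$, the number $(q^m-1)/(q-1)$ is a perfect power for only finitely many $q$, by \cite{ST}. If $m=2$, then $q=8$ or $q$ is a Mersenne prime, so we may assume that $p=2$ and $D\leq\PGL(2,q)$. Then $e$ is odd and divides $|D|$, so it divides $q(q-1)/2$. As $d/2<e<d$ we get $e=q$ and $n=1$, whereas $n$ is large.

Thus $m\to\infty$, and $q$ is small. The preimage of $X$ in $\GamL(m,q)$ has an orbit of length $(q-1)e$ on vectors, and meets $\SL(m,q)$ in a normal subgroup of small index. By Proposition~\ref{p:index}, $(q-1)e=A\omega$, with $A$ small and $\omega>1$ an orbit length of an affine group with linear part $\SL(m-j,q)$, for some bounded $j$. Such a group contains all translations or none. In the latter case it fixes a point, since the first cohomology group of the natural module vanishes. So $\omega=q^{m-j}$ or $q^{m-j}-1$. Now $q^m\equiv1\pmod{c_0}$, since $c_0$ divides $d$. Using \eqref{e:cong} we obtain
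\[
(q-1)q^j\equiv A\quad\mbox{or}\quad (q-1)q^j\equiv A(1-q^j)\pmod{c_0},
\]
respectively. Both sides are small in absolute value and $c_0$ is large, so equality holds. The first equation gives $e=q^m>d$, and in the second the left side is positive and the right side is not. This is a contradiction.
\end{proof}

Let $a$ be the least integer such that $H\leq\GamL(a,q_0)$ with $q_0^a=d$. By Lemma~\ref{l:par}(i), every $H$-orbit of nonzero vectors has length divisible by $r^*$, and so is large. In the next proof we organise the cases as in Liebeck's analysis of affine groups~\cite[Section 1]{L87}.

\begin{lemma}\label{l:bounded}
The dimension $a$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $a\to\infty$, so that $q_0$ is small. Since $H$ is primitive and $a$ is minimal, Aschbacher's theorem~\cite{Asch} leaves the following four cases.

\smallskip\noindent\emph{Case 1: $H$ has a normal classical subgroup $\Lambda$ with natural module $V$.}
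The normal subgroup $X\cap\Lambda$ has small index in $X$, so Proposition~\ref{p:index} gives $e=A\omega$ with $A$ small. As $\omega$ is coprime to $p$, the affine group in that proposition fixes a point. So $\omega>1$ is the length of a $\Lambda'$-orbit of vectors. In the unitary and orthogonal cases, the orbits of nonsingular vectors have length divisible by $p$. Hence $\omega$ is the number of nonzero vectors, or of nonzero singular vectors, namely
\[
q_0^{a'}-1,\qquad q_0^{a'-1}-1,\qquad\mbox{or}\qquad (q_0^{a'/2}\mp1)(q_1\pm1),
\]
where $q_1=q_0^{a'/2-1}$ or $q_0^{(a'-1)/2}$. In each case $\omega\equiv-1$ modulo a large power of $p$. By \eqref{e:cong} the same is true of $A$, which is impossible since $A$ is small and positive.

\smallskip\noindent\emph{Case 2: $H$ preserves a tensor decomposition.}
Here either $V$ is a tensor product over $\F_{q_0}$ of $j\geq2$ factors of equal dimension which are permuted by $H$, or $V=V_1\otimes V_2$ over a subfield of $\F_{q_0}$ with $2\leq\dim V_1\leq\dim V_2$. (The second possibility includes the subfield subgroups.) The simple tensors form an $H$-invariant set, and this set is small unless the second possibility holds with $\dim V_1$ bounded. Then $\dim V_2\to\infty$, so the $H$-invariant set of tensors of rank less than $\dim V_1$ has size $o(d)$. It is therefore disjoint from the $H$-orbit containing $S$. But it contains $V_1'\otimes V_2$ for a hyperplane $V_1'$ of $V_1$, and this subspace has size at least $\sqrt d$. This contradicts Proposition~\ref{p:subspace}.

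\smallskip\noindent\emph{Case 3: $H$ normalises an absolutely irreducible group of symplectic type.}
Then $|H|\leq q_0^2\,2^{O(\log^2a)}$ is small, a contradiction.

\smallskip\noindent\emph{Case 4: $H$ normalises an absolutely irreducible quasisimple group $\Lambda$ which is not realised over a proper subfield, and Case 1 does not hold.}
Since $|H|$ is large, so is $|\Lambda|$. We use the bounds on degrees collected in \cite[Sections 5.3 and 5.4]{KL}. If $\Lambda$ is of Lie type in characteristic other than $p$, then $\log|\Lambda|=O(\log^2a)$, which is too small. Suppose that $\Lambda$ is a cover of $A_m$. If $V$ is the fully deleted permutation module, then $H$ has an orbit of nonzero vectors of length at most $q_0m^2$, which is small. Otherwise $a\geq m(m-5)/4$ by \cite{James}, and $|\Lambda|$ is small.

So $\Lambda$ is of Lie type in characteristic $p$, say of rank $m$ over $\F_{q_1}$. By Steinberg's tensor product theorem, $q_1\leq q_0^j$ for some $j$ with $a\geq\max(2,m)^j$. As $\log|\Lambda|=O(m^2j\log q_0)$ and $|\Lambda|$ is large, we must have $m\to\infty$, $j\leq2$ and $a=O(m^2)$. By \cite[Theorem 5.1]{Lub}, $V$ then comes from the exterior square, the symmetric square or the adjoint module, or from a tensor product of two twists of the natural module or its dual. In each case $a$ has order of magnitude $m^2$, while the highest weight vectors form an $H$-invariant set of size $q_0^{O(m)}$. This set is small, and we have a final contradiction.
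\end{proof}

In particular $q_0$ is large. We can now determine $e$.

\begin{lemma}\label{l:e}
We have $e=\prod_{i=1}^t(q_0^{a_i}-1)$, where $t$ is even and the $a_i$ are positive integers with sum $a$.
\end{lemma}

\begin{proof}
The normal subgroup $X\cap\GL(a,q_0)$ has small index in $X$. Applying Proposition~\ref{p:shape} to one of its orbits in $S$ gives $\kappa_2e=\kappa_1\prod(q_0^{a_i}-1)$ for small positive integers $\kappa_1,\kappa_2$. By \eqref{e:cong}, $\kappa_2\equiv(-1)^t\kappa_1$ modulo the large number $\min(c_0,q_0)$. Hence $\kappa_1=\kappa_2$ and $t$ is even.
\end{proof}

\begin{proposition}\label{p:param}
We have $p=2$, $t=2$ and $a_1=a_2$. With $q=q_0^{a/2}$, the parameters are
\[
c=d=q^2,\qquad \ell=q/2,\qquad e=(q-1)^2.
\]
\end{proposition}

\begin{proof}
Let $P$ be the largest power of $p$ of which both $c$ and $d$ are powers. Then $r^*$ divides $\gcd(c-1,d-1)=P-1$, so $P$ is large and $c,d$ are bounded powers of $P$. Also $d=q_0^a$ with $a$ bounded. Hence there is a power $z$ of $p$, with $z\to\infty$, such that
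\[
c=z^s,\qquad d=z^u,\qquad q_0^{a_i}=z^{u_i},
\]
where $s$, $u$ and the $u_i$ are constant positive integers. We may assume that $u_1\leq\dots\leq u_t$. Let $\nu$ be the number of $i$ with $u_i=u_1$. By Lemma~\ref{l:par}(iii), $c/\ell-1=(c-1)n/(d-1)$, which is asymptotic to $\nu z^{s-u_1}$. Since $c/\ell\to\infty$, we have $s>u_1$.

Lemma~\ref{l:par}(iii) can also be written as $\ell\,\Phi(z)=z^s(z^u-1)$, where
\[
\Phi(\xi)=\xi^{s+u}-1-(\xi^s-1)\prod_{i=1}^t(\xi^{u_i}-1).
\]
As $\ell$ is an integer for infinitely many $z$, the polynomial $\Phi$ divides $\xi^s(\xi^u-1)$ in $\mathbb{Q}[\xi]$. Since $s>u_1$ and $t$ is even, the leading term of $\Phi$ is $\nu\xi^{s+u-u_1}$ and its lowest term is $-\nu\xi^{u_1}$. Therefore
\[
\Phi=\nu\,\xi^{u_1}\Psi\quad\mbox{and}\quad \xi^u-1=\Psi\Theta,
\]
for monic polynomials $\Psi,\Theta\in\mathbb{Z}[\xi]$. The degree of $\Theta$ is $2u_1-s$, so $s\leq 2u_1$. Now $\Phi(1)=0$ and $\Phi'(1)=s+u$, so $\nu\Psi'(1)=s+u$ and $\Psi'(1)\Theta(1)=u$. Thus the integer $\Theta(1)$ equals $\nu u/(s+u)$, and it follows that $\nu\geq2$.

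Let $\pi$ be a prime dividing $\nu$. Then $\Phi\equiv0\pmod\pi$, that is,
\[
\xi^{s+u}-1=(\xi^s-1)\prod_{i=1}^t(\xi^{u_i}-1)\quad\mbox{in }\F_\pi[\xi].
\]
All the roots of a polynomial $\xi^j-1$ have the same multiplicity. Since $1$ is a root of every factor on the right, each root of the left side must be a root of every factor. Hence $s$ and $u_1$ have the same $\pi'$-part, so $s/u_1$ is a power of $\pi$. As $1<s/u_1\leq2$, we conclude that $s=2u_1$. Then $\Theta=1$, so $\nu=1+2u_1/u$. Since $\nu\geq 2$ and $u\geq tu_1\geq2u_1$, we get $u=2u_1$ and $t=\nu=2$. Finally $\ell=z^{u_1}/2$, and so $p=2$.
\end{proof}

\section{The remaining parameters}\label{sec:last}

We first show that the parameters in Proposition~\ref{p:param} occur.

\begin{proof}[Proof of Theorem~\ref{t:family}]
Let $\P=\{(y,z)\mid y,z\in\F_q^2\}$. Let $G$ be generated by the translations of $\P$ and the group $G_0\cong\F_q\times\GL(2,q)$ generated by the maps
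\[
u_a:(y,z)\mapsto(y+az,z)\quad(a\in\F_q),\qquad (y,z)\mapsto(yg,zg)\quad(g\in\GL(2,q)).
\]
Then $G$ preserves the partition of $\P$ according to the value of $z$. Let $\Tr$ be the trace from $\F_q$ to $\F_2$, fix $\theta\in\F_q$ with $\Tr(\theta)=1$, and put
\[
B=\left\{\big((az_1,(a+\theta)z_2),(z_1,z_2)\big)\ \middle|\ \Tr(a)=0,\ z_1z_2\neq0\right\}.
\]
Let $\B=B^G$. The diagonal matrices and the $u_a$ with $\Tr(a)=0$ generate a group which acts regularly on $B$. So $k=q(q-1)^2/2$ and $G$ is flag-transitive.

The group $G_0$ has three orbits on nonzero vectors: $O_1$, on which $z=0$; $O_2$, on which $z\neq0$ and $\det(y,z)=0$; and $O_3$, on which $\det(y,z)\neq0$. Here $|O_1|=q^2-1$ and $|O_2|=q(q^2-1)$. Let $\beta=((0,\theta),(1,1))\in B$, and let $k_i$ be the number of $\beta'\in B$ with $\beta'-\beta\in O_i$. Two points with difference in $O_i$ lie in $rk_i/|O_i|$ blocks. So $(\P,\B)$ is a $2$-design provided that, for $i=1,2$,
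\[
\frac{k_i}{|O_i|}=\frac{k-1}{v-1}=\frac{q-2}{2(q^2-1)}.
\]
Clearly $k_1=q/2-1$, as required. A short calculation shows that $k_2$ is the number of solutions of
\[
a(z_1+z_2)=\theta(z_1+1)(z_2+1),\qquad \Tr(a)=0,\quad z_1z_2\neq0,\quad(z_1,z_2)\neq(1,1).
\]
There are $2(q-2)$ solutions with $a=0$. For each of the $q/2-1$ other values of $a$, we need $z_1,z_2\neq1$ and $(z_1+1)^{-1}+(z_2+1)^{-1}=\theta/a$. Now $z\mapsto(z+1)^{-1}$ permutes $\F_q\setminus\{0,1\}$, and $\theta/a\notin\{0,1\}$ since $\Tr(\theta)\ne\Tr(a)$. So there are $q-4$ solutions for each such $a$. In total $k_2=q(q-2)/2$, as required.

It remains to find $\la$. An element of $G_B$ preserves the set of $z$ with $z_1z_2\neq0$, so it acts on $z$ as a monomial matrix. All $2(q-1)^2$ monomial matrices occur, since interchanging the two coordinates and then applying $u_\theta$ fixes $B$. The elements of $G_B$ acting trivially on $z$ are the $u_a$ with $\Tr(a)=0$. Hence $|G_B|=q(q-1)^2$ and $b=q^5(q+1)$. Therefore $r=q(q+1)k$ and $\la=q^2(q-1)(q-2)/4$.
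\end{proof}

Our last task is to show that $\la$ cannot be much smaller than in these examples. We need a lemma about linear groups with few orbits.

\begin{lemma}\label{l:normal}
Let $q=2^f\to\infty$, and let $R\leq\GL(2f,2)$ have all its orbits on nonzero vectors of length divisible by $(q^2-1)/3$. Then each normal subgroup $N$ of $R$ is either irreducible, or homogeneous and cyclic of odd order. If $N$ is irreducible, then the nonabelian composition factors of $R/N$ have order $q^{o(1)}$.
\end{lemma}

\begin{proof}
The orbit lengths show that $R$ is irreducible, and also primitive, since an imprimitive group has an orbit of length $O(q)$. By Clifford's theorem, $R$ preserves a decomposition $M\otimes_FM'$, where $M$ is an irreducible $N$-module and $F={\rm End}_N(M)$. If both factors have dimension at least $2$, then there are only $O(q^{3/2})$ simple tensors, which is impossible. The first assertion follows.

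Let $N$ be irreducible, and let $N_1$ be its generalised Fitting subgroup. If $N_1$ is cyclic, then the soluble residual $R^\infty$ centralises $N_1$ and $N/N_1$. Being perfect, it centralises $N$, and so is trivial by Schur's lemma. Otherwise $N_1$ is irreducible and $C_R(N_1)$ is cyclic. Then $N_1$ is a central product of a cyclic group, of extraspecial groups of orders $w^{1+2j}$ with $w^j\leq2f$, and of $m$ quasisimple groups with $2^m\leq2f$. The nonabelian composition factors of $R/N$ are sections of ${\rm Out}(N_1)$, and hence of the groups $\Sp(2j,w)$ or $S_m$. These have order $2^{O(\log^2f)}$.
\end{proof}

\begin{proposition}\label{p:lower}
Assume that Hypothesis~\ref{h2} holds, and let $q$ be as in Proposition~\ref{p:param}. Then $\la\gtrsim q^4$.
\end{proposition}

\begin{proof}
Here $\rho=(q^2-1)/(q/2-1)$, so $r^*=q^2-1$ or $(q^2-1)/3$, and $b=\la\rho v/k$ is asymptotic to $4q^2\la$. We suppose that $b\leq q^{6-\eta}$ for a fixed $\eta>0$, and derive a contradiction.

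\smallskip\noindent\emph{Step 1: the groups $H$ and $L$.}
The $H$-orbit containing $S$ has length at least $(q-1)^2$ and divisible by $r^*$, so $H$ is transitive on nonzero vectors. By Hering's theorem (see \cite[Appendix 1]{L87}), either $H\leq\GamL(1,q^2)$, or $H$ has a normal subgroup $\Lambda=\SL(a,q_0)$, $\Sp(a,q_0)$ or $G_2(q_0)$, with $a=6$ in the last case. Since $(q-1)^2$ divides $|H|$, the groups $\GamL(1,q^2)$ and $G_2(q_0)$ do not occur.

A block of imprimitivity for $L$ has size dividing $q^2$ and congruent to $1$ modulo $r^*$, so $L$ is primitive. It preserves no product structure, as it would then have a nontrivial suborbit of length $O(q)$. No group $\PSL(m,q_1)$ with $m$ prime has projective degree $q^2$, and $L\geq A_c$ would give $b\geq\binom{c}{\ell}$. Hence $L$ is affine, and Lemma~\ref{l:normal} applies to its linear part.

The group $H$ has no chief factor of order $q^2$, so $L$ is not a quotient of $H$, and therefore $K\neq1$. Let $T$ be a minimal normal subgroup of $G$ contained in $K$. Then $T^\Delta$ is a nontrivial normal subgroup of $L$ which is a direct product of isomorphic simple groups. So $T$ is an elementary abelian $2$-group, and $T^\Delta$ is the translation group of $L$. For $\Delta\in S$ we have $|T_B^\Delta|\leq\ell=q/2$. Also
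\begin{equation}\label{e:bT}
b\geq|D:X|\,|T:T_B|.
\end{equation}
As $|T:T_B|\geq2q$, it follows that $|H:X|\leq q^{3-\eta}$.

\smallskip\noindent\emph{Step 2: the group $X$.}
By Propositions~\ref{p:shape} and~\ref{p:param}, a subnormal subgroup $Y$ of small index in $X\cap\Lambda$ fixes a subspace $W$ of dimension $m=a/2$. Now $O_2(X)$ fixes $S$ pointwise, so is trivial, and hence $O_2(Y)=1$. Thus $Y$ embeds in $\Lambda_W/O_2(\Lambda_W)$. Recall that $q=q_0^m$.

If $\Lambda=\SL(a,q_0)$, this gives $|\Lambda:Y|\gtrsim q_0^{2m^2}=q^{2m}$, so $m=1$. If $\Lambda=\Sp(a,q_0)$ with $a\geq4$, and $W$ has radical of dimension $i$, then $Y$ embeds in $\GL(i,q_0)\times\Sp(m-i,q_0)^2$. So $|\Lambda:Y|\gtrsim q_0^{m^2}=q^m$, and $m=2$. Moreover $i=0$, since $i=2$ would give $|\Lambda:Y|\gtrsim q^3$. Thus $Y\leq A_0$, where one of the following holds:
\begin{enumerate}[(I)]
\item $\Lambda=\SL(2,q)$, and $A_0$ is a split torus, of order $q-1$;
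\item $\Lambda=\Sp(4,q_0)$ with $q=q_0^2$, and $A_0=\Sp(W)\times\Sp(W^\perp)$.
\end{enumerate}
In both cases $\Lambda$ is simple and $|\Lambda:A_0|\geq q^2$. So
\begin{equation}\label{e:outer}
|D:X|\geq|V\Lambda:X\cap\Lambda|\gtrsim q^4.
\end{equation}

\smallskip\noindent\emph{Step 3: $T$ is faithful on each class.}
Put $C=C_G(T)$, $R=G/C$ and $K_0=KC/C$. Since $R$ is irreducible on $T$, we have $O_2(R)=1$. We first note that
\begin{equation}\label{e:star}
\mbox{if $K_0$ is cyclic of odd order, then $V\leq CK/K$.}
\end{equation}
For otherwise $C\leq K$ and $R/K_0\cong D$. As $V\leq D'$, the preimage of $V$ in $R$ centralises $K_0$, so it is isomorphic to $K_0\times V$, contradicting $O_2(R)=1$.

Let $\Delta,\Delta'$ be distinct classes in $S$. If $T$ induced $T^\Delta\times T^{\Delta'}$ on their union, then $|T:T_B|\geq4q^2$, and \eqref{e:bT} and \eqref{e:outer} would give $b\gtrsim q^6$. So the kernels of $T$ on these classes satisfy $T_{(\Delta)}T_{(\Delta')}\neq T$. As $D$ is $2$-transitive, this holds for any two classes.

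We apply Lemma~\ref{l:normal} to the group induced by $K$ on $T^\Delta$. If it is irreducible, then $T_{(\Delta)}=T_{(\Delta')}$ for all $\Delta,\Delta'$. Otherwise it is homogeneous and cyclic of odd order. Any two of the $K$-modules $T^\Delta$ have a common nonzero quotient, so $K$ is homogeneous on $T$, and $K_0$ is cyclic of odd order. By \eqref{e:star}, $C$ is transitive on $\CC$, and again the subgroups $T_{(\Delta)}$ are all equal. In either case they are trivial.

Thus $|T|=q^2$. The group $R$ contains the linear part of $L$, so Lemma~\ref{l:normal} applies to $R$. Put $U=T_B$, so that $G_B$ normalises $U$ and $|U|\leq q/2$. By \eqref{e:bT} and \eqref{e:outer}, $U\neq1$.

\smallskip\noindent\emph{Step 4: $\Lambda$ is a composition factor of $R/K_0$.}
Suppose not. Then $CK/K$ contains $V\Lambda$, so $|C:C_B|\gtrsim q^4|T:U|$ by \eqref{e:outer}. The $G$-conjugates of $U$ cover an $R$-orbit of nonzero vectors, so there are at least $(q^2-1)/(3|U|)\geq|U|$ of them. Since $C\leq N_G(U)$, we obtain $b\geq|G:N_G(U)|\,|C:C_B|\gtrsim q^6$, a contradiction.

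\smallskip\noindent\emph{Step 5: the final contradiction.}
By Step 4 and Lemma~\ref{l:normal}, $K_0$ is cyclic of odd order. By \eqref{e:star}, $R/K_0$ is a quotient of $H$. As $\Lambda$ has trivial Schur multiplier, the preimage of $\Lambda$ in $R$ is a direct product $K_0\times\Lambda$. In this way $\Lambda$ acts on $T$, irreducibly by Lemma~\ref{l:normal}.

By Steinberg's tensor product theorem, there are few irreducible $\F_2\Lambda$-modules of order $q^2$. In case (I) they are the natural module and the natural module for $\Omega^-(4,\sqrt q)$. The latter is excluded because its $O(q^{3/2})$ singular vectors form an $R$-invariant set. In case (II) they are the natural module and its image under a graph automorphism.

The stabiliser $G_S$ contains $K$, so its image in $R$ contains $A:=X\cap\Lambda$. Writing $A_U$ for the stabiliser of $U$ in $A$, we obtain
\[
b\geq|D:X|\,|A:A_U|\,|T:U|\geq q^4\,\frac{|\Lambda:A_U|}{|U|}\gtrsim q^6\,\frac{|A_0:E|}{|U|},
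\]
where $E$ is the stabiliser of $U$ in $A_0$. So it suffices to prove that $|A_0:E|\geq|U|$.

In case (I), $E$ is generated by an element with eigenvalues $\tau$ and $\tau^{-1}$. Let $\F_{q_1}=\F_2(\tau)$. The $\F_2$-algebra generated by $E$ is $\F_{q_1}$ or $\F_{q_1}\times\F_{q_1}$, so $|U|$ is a power of $q_1$, as is $q$. Since $|U|<q$, we get $|U|\leq q/q_1\leq(q-1)/(q_1-1)\leq|A_0:E|$.

In case (II), write $A_0=\Lambda_1\times\Lambda_2$ with $\Lambda_i\cong\SL(2,q_0)$, and suppose that $|A_0:E|<|U|<q_0^2$. Proper subgroups of $\Lambda_i$ have index at least $q_0+1$, so $E$ projects onto one factor, say $\Lambda_1$. Then $E\cap\Lambda_1$ is a nontrivial normal subgroup of $\Lambda_1$, and so $\Lambda_1\leq E$. As an $A_0$-module, $T$ is $W_1\oplus W_2$ or $W_1\otimes W_2$, where $W_i$ is a twist of the natural module for $\Lambda_i$. Since $1<|U|<q=|W_1|$, the first alternative holds and $U<W_2$. Now $\Lambda_2$ is transitive on the nontrivial characters of $W_2$, and $q/|U|-1$ of these are trivial on $U$. Hence $U$ has at least $(q-1)/(q/|U|-1)\geq|U|$ images under $\Lambda_2$. This contradiction completes the proof.
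\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
There are only finitely many designs with a given number of points. So infinitely many exceptions would give a sequence satisfying Hypothesis~\ref{h2}, in which no member satisfies (c). This contradicts Propositions~\ref{p:param} and~\ref{p:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounds}]
Suppose that there is a sequence of designs as in the theorem, with $v\to\infty$, such that $v>\la^{1+\ep}$ or $\rho>\la^{1/4+\ep}$. Recall from Lemma~\ref{l:par}(ii) that $v<\la\rho^2$ and $k<2v/\rho$. In the first case $\la<v$ and $\rho^2>v^{\ep/(1+\ep)}$. In the second case $\la<\rho^4<v^4$ and $\rho^6>v$. So in both cases Hypothesis~\ref{h2} holds, with a different value of $\ep$. By Propositions~\ref{p:param} and~\ref{p:lower}, $v=q^4$, $\rho=O(q)$ and $\la\gtrsim q^4$, which contradicts both inequalities.

Finally, the designs with parameters \eqref{e:symp} have $k>2\la$. The designs of Theorem~\ref{t:family} have $\la<q^4$ and $r/\la=2(q^2-1)/(q-2)>2q$, so $r>2\la^{5/4}$.
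\end{proof}

\end{document}
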